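\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\defterm}[1]{\textit{#1}}
\newcommand{\nset}{\mathbb{N}}
\newcommand{\BSS}{\mathrm{S}}
\newcommand{\elt}[1]{\overline{#1}}
\let\emptyword=\varepsilon

\begin{document}

\title{Carries and automaticity for subsemigroups of Baumslag--Solitar semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper gives a short proof of Cain's theorem that, for $m>n$, the finitely generated subsemigroups of the Baumslag--Solitar semigroup $\langle x,y \mid (yx^m,x^ny)\rangle$ are all automatic. The geometry of the original proof is replaced by a count of how often the defining relation is applied at each letter $y$. The left-handed theorem for $m<n$ follows at once. For $m=n\geq 2$, a five-generator subsemigroup is shown to be neither right- nor left-automatic.
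\end{abstract}

\section{Introduction}

For positive integers $m$ and $n$, the Baumslag--Solitar semigroup is
\[
\BSS(m,n)=\mathrm{Sg}\langle x,y \mid (yx^m,x^ny)\rangle.
\]
When $m\neq n$, the group with this presentation is not automatic \cite[Example~7.4.1]{epstein}. Nevertheless, Hoffmann \cite[Corollary~4.20]{hoffmann} found that for $m>n$ the semigroup is automatic in the sense of \cite{campbell}. Cain \cite[Theorem~4.2]{cain} then proved that the same holds for every one of its finitely generated subsemigroups. The purpose of the present paper is to give a simpler proof of Cain's theorem (Theorem~\ref{thm:one}).

Cain's proof, which appears to be the only one in the literature, is geometric. It constructs the Cayley graph of $\BSS(m,n)$, embeds its branches in the Euclidean plane, and makes a trigonometric estimate in order to show that certain normal forms, padded with an adjoined identity, fellow-travel. To conclude, it needs Adyan's group-embeddability theorem \cite{adyan}, a fellow traveller criterion for group-embeddable semigroups \cite[Theorem~3.14]{crr}, and the invariance of automaticity under adjoining an identity \cite{campbell}.

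None of these tools is used here. Two words represent the same element precisely when their exponents differ by a sequence of integer `carries' (Lemma~\ref{lem:carries}). If $m>n$ and all exponents but the first are bounded, a one-line inequality bounds the carries, so a finite transducer can test equality (Lemma~\ref{lem:bounded}). Shortest products of the generators of a subsemigroup have such bounded exponents, and cutting these products into blocks yields an automatic structure. Only the total lengths of two representatives ever have to be compared. The sole background required consists of two standard facts about transducers, whose proofs are recalled in Section~\ref{sec:prelim}.

Several of the ideas have earlier sources. Moving powers of $x$ to the left, as in Lemma~\ref{lem:shortest}, is due to Cain, and his padding implicitly measures words by the quantity called $\sigma$ below. The bound on carries is an arithmetic counterpart of his geometric estimate \cite[Lemma~4.1]{cain}, and transducers that store a bounded carry are familiar from rational base number systems \cite{afs}. Cain, Gray \& Malheiro \cite{cgm} obtained automatic structures for plactic monoids from rational relations of bounded length difference; see \cite{bcr} for a related result on graded semigroups. Taking blocks of bounded length as new generators is also a known device (see, for example, \cite{htr}).

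The proof is complete at the end of Section~\ref{sec:right}. The last two sections recover Cain's companion results: left-automaticity when $m<n$ (Theorem~\ref{thm:two}), and the failure of both properties when $m=n\geq 2$, where an example with five generators replaces his example with eight.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and automatic structures}

All alphabets are finite. The empty word is $\emptyword$ and the length of a word $u$ is $|u|$. When the letters of $u$ represent elements of a semigroup, $\elt{u}$ is their product. For $u,v\in B^+$, let $\delta(u,v)$ be the word of pairs obtained by padding the shorter of $u$ and $v$ on the right with a new symbol $\$$ and reading the two words in parallel.

\begin{definition}
Let the alphabet $B$ represent elements of a semigroup $S$, and let $L\subseteq B^+$ be a regular language containing a representative of every element of $S$. For $b\in B\cup\{\emptyword\}$, put
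\[
L_b=\{(u,v)\in L\times L : \elt{ub}=\elt{v}\},\qquad
{}_bL=\{(u,v)\in L\times L : \elt{bu}=\elt{v}\}.
\]
The pair $(B,L)$ is a \defterm{right-automatic structure} if every $\delta(L_b)$ is regular, and a \defterm{left-automatic structure} if every $\delta({}_bL)$ is regular. Accordingly, $S$ is called \defterm{right-automatic} (or simply \defterm{automatic}) or \defterm{left-automatic}.
\end{definition}

\subsection{Rational relations}

A \defterm{transducer} is a finite non-deterministic automaton whose edges are labelled by pairs of words. Labels are concatenated componentwise along a path, and a path is \defterm{successful} if it leads from an initial state to a terminal state. A relation is \defterm{rational} if it is the set of labels of the successful paths of some transducer.

\begin{proposition}[{\cite[Theorem~III.4.4]{berstel}}]
\label{prop:composition}
A composition of rational relations is rational.
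\end{proposition}

[Subdivide edges so that each reads at most one letter in total. Then run the two transducers side by side, requiring them to read each letter of the intermediate word simultaneously.]

\begin{proposition}[{\cite[Corollary~2.5]{fs}}]
\label{prop:sync}
If $R\subseteq B^+\times B^+$ is rational and there is a constant $k$ with $\bigl||u|-|v|\bigr|\leq k$ for all $(u,v)\in R$, then $\delta(R)$ is regular.
\end{proposition}

\begin{proof}
Take a transducer for $R$, subdivided as above, with $N$ states. Any initial segment of a successful path can be completed to a successful path using fewer than $N$ edges, so the two words it has read differ in length by at most $k+N$.

An automaton reading $\delta(u,v)$ can guess a successful path and follow it as far as the letters received so far permit. If it has to wait after $t$ pairs, then it has consumed $t$ letters of one word, and hence at least $t-k-N$ of the other. So it need only store a state of the transducer and at most $k+N$ unconsumed letters. It accepts if the input is correctly padded and it finishes at a terminal state with no letters left over.
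\end{proof}

\section{Carries in the Baumslag--Solitar semigroups}

For $u,v\in\{x,y\}^*$, write $u\sim v$ if the defining relation of $\BSS(m,n)$ transforms $u$ into $v$ in finitely many steps. The relation preserves the number of letters $y$, so it suffices to compare words
\[
u=x^{i_0}yx^{i_1}\cdots yx^{i_h},\qquad v=x^{j_0}yx^{j_1}\cdots yx^{j_h}.
\]

\begin{lemma}
\label{lem:carries}
One has $u\sim v$ if and only if there are integers $q_0,\ldots,q_{h+1}$, with $q_0=q_{h+1}=0$, such that
\begin{equation}
\label{eq:carries}
j_t-i_t=mq_t-nq_{t+1}\qquad(0\leq t\leq h).
\end{equation}
\end{lemma}

\begin{proof}
The move $x^ny\to yx^m$ at the $t$-th letter $y$ subtracts $n$ from $i_{t-1}$ and adds $m$ to $i_t$. Given a derivation of $v$ from $u$, let $q_t$ be the number of these moves minus the number of their inverses. Then \eqref{eq:carries} holds.

For the converse, use induction on $\sum|q_t|$. If this sum is $0$, then $u=v$. Otherwise let $t$ be least with $q_t\neq 0$; interchanging $u$ and $v$ if necessary, assume $q_t>0$. Then $i_{t-1}=j_{t-1}+nq_t\geq n$, so the move can be made at the $t$-th letter $y$ of $u$. The new pair of words satisfies \eqref{eq:carries} with $q_t$ reduced by $1$.
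\end{proof}

The \defterm{syllables} of $u$ are its $i_0$ initial letters $x$, taken singly, and its $h$ factors $yx^{i_t}$. Denote their number by
\[
\sigma(u)=i_0+h.
\]
Notice that appending a letter to a word increases $\sigma$ by $0$ or $1$. For $C\in\nset$, let $T_C$ be the set of words whose syllables all have length at most $C$.

\begin{lemma}
\label{lem:bounded}
If $m>n$, then $E_C=\{(u,v)\in T_C\times T_C : u\sim v\}$ is rational, and $|\sigma(u)-\sigma(v)|\leq nC$ for all $(u,v)\in E_C$.
\end{lemma}

\begin{proof}
Let $(u,v)\in E_C$, take the $q_t$ from Lemma~\ref{lem:carries}, and put $Q=\max|q_t|$. Since $|j_t-i_t|\leq C$ for $1\leq t\leq h$, equation \eqref{eq:carries} gives
\[
mQ\leq C+nQ,
\]
and so $Q\leq C$. In particular, $|\sigma(u)-\sigma(v)|=|i_0-j_0|=n|q_1|\leq nC$.

Now form a transducer whose states are an initial state $\iota$ and the integers $q$ with $|q|\leq C$, of which $0$ is terminal, and whose edges are
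\begin{align*}
&\iota\xrightarrow{(x,\,x)}\iota,\\
&\iota\xrightarrow{(x^i,\,x^j)}q &&\text{if } \min\{i,j\}=0 \text{ and } j-i=-nq,\\
&q\xrightarrow{(yx^i,\,yx^j)}q' &&\text{if } 0\leq i,j<C \text{ and } j-i=mq-nq'.
\end{align*}
It accepts exactly the pairs in $T_C\times T_C$ that satisfy \eqref{eq:carries} with all $|q_t|\leq C$. By Lemma~\ref{lem:carries} and the bound on $Q$, these are the pairs in $E_C$.
\end{proof}

\section{Right-automatic subsemigroups when $m>n$}
\label{sec:right}

Suppose $m>n$. Let $A\subseteq\{x,y\}^+$ be a finite set of words, each of length at most $H$, and let $S$ be the subsemigroup of $\BSS(m,n)$ generated by the elements they represent. Put $C=(|A|m^H+2)H$.

\begin{lemma}
\label{lem:shortest}
Every element of $S$ is represented by a word $a_1\cdots a_r\in T_C$ with all $a_i\in A$.
\end{lemma}

\begin{proof}
Choose a representative $a_1\cdots a_r$ with $r$ minimal. Suppose that $a_i$ contains $h\geq 1$ letters $y$ and that $a_{i+1},\ldots,a_j$ are powers of $x$. For any power $z$ of $x$, the defining relation gives $a_iz^{m^h}\sim z^{n^h}a_i$. Since powers of $x$ commute and $n^h<m^h$, minimality implies that no $z\in A$ occurs $m^h$ times among $a_{i+1},\ldots,a_j$. Hence $j-i\leq|A|m^H$. A syllable therefore meets at most $|A|m^H+2$ of the factors, and has length at most $C$.
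\end{proof}

Let $B$ be an alphabet with one letter for each word in $\{x,y\}^+$ that has length at most $2HC$ and represents an element of $S$. Each letter represents the same element as its word, and $\phi:B^*\to\{x,y\}^*$ replaces each letter by its word. Put $\rho(w)=\lceil\sigma(w)/H\rceil$ and define
\[
L=\bigl\{u\in B^+ : \phi(u)\in T_C,\text{ and }\rho(\phi(u'))=|u'|\text{ for every prefix $u'$ of $u$}\bigr\}.
\]
This language is regular. Indeed, having read $u'$, an automaton need only remember whether $\phi(u')$ contains a letter $y$, the length of its last syllable, and the number $H|u'|-\sigma(\phi(u'))$, which is required to stay in $\{0,\ldots,H-1\}$.

\begin{lemma}
\label{lem:onto}
Every element of $S$ has a representative in $L$.
\end{lemma}

\begin{proof}
Take $w=a_1\cdots a_r$ from Lemma~\ref{lem:shortest}. Since $1\leq|a_i|\leq H$, the numbers $\rho(a_1\cdots a_i)$, for $i=1,\ldots,r$, start at $1$ and rise in steps of $0$ or $1$. Let $w_t$ be the product of the consecutive factors $a_i$ for which this number is $t$. Then $w=w_1\cdots w_{\rho(w)}$, each $w_t$ represents an element of $S$, and $\rho(w_1\cdots w_t)=t$.

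As $\sigma(w_1\cdots w_t)\leq Ht$ and $\sigma(w_1\cdots w_{t-1})>H(t-2)$, fewer than $2H$ syllables of $w$ begin in $w_t$. So $w_t$ meets at most $2H$ syllables, and $|w_t|\leq 2HC$. Each $w_t$ thus corresponds to a letter of $B$, and these letters form a word of $L$.
\end{proof}

\begin{lemma}
\label{lem:multipliers}
For each $b\in B\cup\{\emptyword\}$, the relation $L_b$ is rational, and $\bigl||u|-|v|\bigr|$ is bounded for $(u,v)\in L_b$.
\end{lemma}

\begin{proof}
Put $D=C+2HC$. If $u,v\in L$, then $\phi(ub)$ and $\phi(v)$ lie in $T_D$. So $L_b$ is the composition, in the order written, of
\[
\{(u,\phi(ub)) : u\in L\},\qquad E_D,\qquad \{(\phi(v),v) : v\in L\}.
\]
The outer relations are rational: relabel the edges of an automaton for $L$, and for the first relation add final edges labelled $(\emptyword,\phi(b))$. By Lemma~\ref{lem:bounded} and Proposition~\ref{prop:composition}, $L_b$ is rational.

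If $(u,v)\in L_b$, then Lemma~\ref{lem:bounded} also gives $|\sigma(\phi(u))-\sigma(\phi(v))|\leq|\phi(b)|+nD$. The same bound therefore holds for the difference between $|u|=\rho(\phi(u))$ and $|v|=\rho(\phi(v))$.
\end{proof}

Proposition~\ref{prop:sync} now shows that every $\delta(L_b)$ is regular. Thus $(B,L)$ is a right-automatic structure for $S$, and Cain's theorem is established:

\begin{theorem}
\label{thm:one}
If $m>n$, then all finitely generated subsemigroups of $\BSS(m,n)$ are automatic.
\end{theorem}

\section{Left-automatic subsemigroups when $m<n$}

\begin{theorem}
\label{thm:two}
If $m<n$, then all finitely generated subsemigroups of $\BSS(m,n)$ are left-automatic.
\end{theorem}

\begin{proof}
Reversing words induces an anti-isomorphism from $\BSS(m,n)$ to $\BSS(n,m)$. Let $S'$ be the image of a finitely generated subsemigroup $S$, and construct $(B,L)$ for $S'$ as in Section~\ref{sec:right}. Let the letters of $B$ now represent the corresponding elements of $S$, and let $K$ be the reverse of $L$. Then $K$ is regular and maps onto $S$, and ${}_bK$ is obtained from the original relation $L_b$ by reversing both components. Reversal preserves rationality (reverse the transducer) and lengths, so Lemma~\ref{lem:multipliers} and Proposition~\ref{prop:sync} show that $\delta({}_bK)$ is regular.
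\end{proof}

\section{A non-automatic subsemigroup when $m=n$}

Let $m=n\geq 2$. Like Cain's example \cite[Section~6]{cain}, the one below lies in the direct product of a free monoid and the natural numbers, and exploits two products whose second components grow at different rates.

The words $p=yy$, $q=yxy$, $r=xy$ form a prefix code, so they freely generate a submonoid $F$ of $\{x,y\}^*$. Since $x^m$ is central, $(w,i)\mapsto\elt{wx^{mi}}$ is a homomorphism from $F\times(\nset\cup\{0\})$, with its identity removed, to $\BSS(m,m)$. It is injective. For if $wx^{mi}\sim w'x^{mi'}$, then corresponding exponents are congruent modulo $m$ by \eqref{eq:carries}. All but the last are $0$ or $1$ and so agree, and then the last agree because the relation preserves length.

\begin{example}
Let $S$ be the subsemigroup of $\BSS(m,m)$ generated by
\[
a=(rp,0),\quad b=(rq,1),\quad c=(pr,1),\quad d=(qr,0),\quad e=(r,0).
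\]
\end{example}

\begin{proposition}
This semigroup $S$ admits no right- or left-automatic structure.
\end{proposition}

\begin{proof}
For every $k\geq 1$ one has $a^kb^ke=ec^kd^k$, which can be bracketed as
\begin{equation}
\label{eq:brackets}
(a^kb^k)\,e=(ec^kd^{k-1})\,d\qquad\text{or}\qquad a\,(a^{k-1}b^ke)=e\,(c^kd^k).
\end{equation}
Each of the four bracketed elements has only one factorization into generators. For $a^kb^k$ this is forced by the first component. The products having the same first component as $ec^kd^{k-1}$ are $a^jec^{k-j}d^{k-1}$, with $0\leq j\leq k$, and $a^kb^jed^{k-1-j}$, with $0<j<k$; only $ec^kd^{k-1}$ has second component $k$. The other two cases follow on reversing words over $\{p,q,r\}$ and interchanging $p$ and $q$, which exchanges $a$ with $d$ and $b$ with $c$.

Suppose $(Z,L)$ is a right- or left-automatic structure for $S$. For $u\in Z^+$ with $\elt{u}=(w,i)$, put $\pi(u)=(|w|,i)\in\mathbb{Z}^2$, measuring length over $\{p,q,r\}$. Write $u(t)$ for the prefix of $u$ of length $\min\{t,|u|\}$. If $(u,v)$ lies in $L_z$ (respectively, ${}_zL$), where $z\in Z$, then $\pi(v)-\pi(u)=\pi(z)$. Any prefix of $\delta(u,v)$ can be completed to an accepted word by boundedly many pairs, so $\pi(u(t))-\pi(v(t))$ is bounded independently of $u$, $v$ and $t$.

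Let $u,v\in L$ now represent the bracketed elements in the first (respectively, second) equation of \eqref{eq:brackets}. Writing $a$, $d$, $e$ as fixed words over $Z$ and applying the last paragraph once for each letter gives a constant $N\in\nset$, independent of $k$ and $t$, that bounds both coordinates of $\pi(u(t))-\pi(v(t))$ in absolute value.

By uniqueness of factorization, prefixes of $u$ and $v$ represent prefixes of the bracketed products. Hence, for large $k$, some $u(t)$ represents $a^j$ with $k-j$ bounded independently of $k$, and $\pi(u(t))=(2j,0)$. The second coordinate of $\pi(v(t))$ is then at most $N$, so for $k>N$ the word $v(t)$ represents a prefix of $ec^N$ or of $c^N$. Comparing first coordinates gives $2j\leq(2N+1)+N$, which is false for large $k$.
\end{proof}

\end{document}
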